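# Symmetry constraints on self-similarity of proton spin and $z$-scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** All self-similar helicity-dependent measures for jet production in polarized proton-proton collisions are determined within $z$-scaling. Parity and the identity of the protons leave two spin parameters: a constant shift $\Delta\delta$ of the fractal dimension, and a new parameter $\kappa$ that correlates the dimensions of the two protons. The assignment of dimensions used so far is shown to violate parity. The asymmetry $A_{LL}$ is derived in closed form and compared with STAR jet data at $\sqrt s=200$ GeV. A constant shift alone gives $\Delta\delta=0.0100\pm0.0014$ with $\chi^2/\mathrm{ndf}=49.3/21$. The correlation alone gives $\kappa=0.068\pm0.008\pm0.008$ with $\chi^2/\mathrm{ndf}=24.7/21$. When both are free, $\Delta\delta$ is compatible with zero, while $\kappa$ differs from zero by 3.8 to 5.1 standard deviations, depending on the treatment of the scaling function at low $p_T$.

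## 1. Introduction

The way quarks and gluons share the spin of the proton depends on the scale at which it is probed. Polarized collisions at RHIC test whether this dependence follows a simple law. In the $z$-scaling approach [1, 2], unpolarized inclusive spectra are described by one function of a variable built from the fractal dimensions of the colliding protons.

Tokarev, Zborovský and Aparin extended the approach to polarized protons by giving each helicity state its own constant dimensions [3, 4]. Tokarev and Zborovský [5] applied this ansatz to jets, $\pi^0$ mesons and $\Lambda$ hyperons. From the coincidence of scaled spectra they estimated a spin correction $\Delta\delta=0.01$ to the proton dimension, and a correction $\Delta\epsilon_\Lambda=0.01$ for fragmentation. No uncertainty or goodness of fit was quoted. To my knowledge these remain the best results on spin-dependent fractal dimensions, since later developments [6] concern unpolarized collisions. Global QCD analyses [7] pursue a different aim, the extraction of parton helicity distributions.

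This paper replaces the ansatz by a classification, and the graphical comparison by an explicit formula and a fit to the STAR data [8]. The data call for a term that is bilinear in the logarithmic resolutions of the two protons. A term of this type, called a dimensional correlation, was used by Laštovička [9] for the unpolarized structure function in the variables $x$ and $Q^2$. The resulting product form of $A_{LL}$ is also familiar from QCD factorization, with parton polarizations that vanish at small $x$ [10].

## 2. $z$-Scaling for jets

The scaling law of [1, 2] can be written as

$$\sigma\equiv\frac{d^2\sigma}{dp_T\,d\eta}=N\,\Psi(z)\,\frac{\partial z}{\partial p_T},\qquad z=\frac{z_0}{\Omega_{\max}}. \tag{1}$$

Here $N=\sigma_{in}\,dN/d\eta$, and $\Psi>0$ is a probability density. At fixed $\sqrt s$, the factor $z_0$ is proportional to the transverse kinetic energy of the binary sub-process. The quantity $\Omega_{\max}$ is the maximum of

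$$\Omega=(1-x_1)^{\delta_1}(1-x_2)^{\delta_2}(1-y_a)^{\epsilon_a}(1-y_b)^{\epsilon_b} \tag{2}$$

over the momentum fractions allowed by the kinematics of that sub-process.

I neglect the mass of the produced object and terms of order $M/\sqrt s$, where $M$ is the proton mass. The kinematic constraint $(x_1P_1+x_2P_2-p/y_a)^2=0$ then reads

$$\frac{\lambda_1}{x_1}+\frac{\lambda_2}{x_2}=y_a,\qquad \lambda_{1,2}=\lambda e^{\pm\eta},\qquad \lambda=\frac{p_T}{\sqrt s}=\frac{x_T}{2}. \tag{3}$$

For jets $y_a=y_b=1$ and the fragmentation factors are absent. The transverse energy equals $2p_T$ everywhere on the curve (3), so $z_0\propto p_T$ whatever the dimensions.

The unpolarized maximum, with $\delta_1=\delta_2=\delta$, is known [1]. A short derivation fixes the notation. Put $x_i=\lambda_i+(1-\lambda_i)u_i$ and $Q^2=(1-\lambda_1)(1-\lambda_2)$. Equation (3) becomes $u_1u_2=\lambda^2/Q^2$, and

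$$(1-x_1)(1-x_2)=Q^2+\lambda^2-Q^2(u_1+u_2).$$

This has a single non-degenerate maximum, at $u_1=u_2=\lambda/Q$. Define the logarithmic resolutions $\ell_i=-\ln(1-x_i)$. At the maximum,

$$S\equiv\frac{\ell_1+\ell_2}{2}=-\ln(Q-\lambda),\qquad d\equiv\frac{\ell_1-\ell_2}{2}=\frac12\ln\frac{1-\lambda_2}{1-\lambda_1},\qquad B\equiv\ell_1\ell_2=S^2-d^2. \tag{4}$$

A prime will denote $\partial/\partial\ln p_T$ at fixed $\eta$. Using $Q^2=1-2\lambda\cosh\eta+\lambda^2$, one finds

$$S'=\frac{\lambda}{Q}\Big(1+\frac{\cosh\eta}{Q-\lambda}\Big),\qquad d'=\frac{\lambda\sinh\eta}{Q^2},\qquad B'=2(SS'-dd'),\qquad K\equiv(\ln z)'=1+2\delta S'. \tag{5}$$

## 3. Self-similarity and symmetries for processes with polarizations

The hypothesis of [5] is that (1) holds for each pair of helicities $h_1,h_2=\pm1$ with the same $\Psi$, and that spin enters through $\Omega$. I keep this hypothesis, with $N$ and $z_0$ independent of spin, but do not fix the form of $\Omega$ in advance.

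Call $\Omega(x_1,x_2)$ *self-similar* if $\Omega(0,0)=1$ and it is proportional to a power of each $1-x_i$ when the other fraction is held fixed. Each proton then has a definite fractal dimension in every sub-process.

The function $E=-\ln\Omega$ is affine in $\ell_1$, so

$$E(\ell_1,\ell_2)=E(0,\ell_2)+[E(1,\ell_2)-E(0,\ell_2)]\,\ell_1 .$$

Both coefficients are affine in $\ell_2$. Hence

$$E=\delta_1\ell_1+\delta_2\ell_2-k\,\ell_1\ell_2, \tag{6}$$

where I take $\delta_1,\delta_2>0$. There are three constants for each helicity pair, twelve in all.

*The spectrum determines these three constants uniquely.* Integration of (1) gives $\int_0^{p_T}\sigma\,dp_T=N\int_0^z\Psi\,dz$. Since $\Psi>0$, the spectrum fixes $z(p_T,\eta)$, and therefore the minimum $E_{\min}(p_T,\eta)$ of $E$ on the curve (3). On this curve $\min(x_1,x_2)\le\lambda_1+\lambda_2$, so

$$0<\ell_1\ell_2\le-(\ell_1+\ell_2)\ln(1-\lambda_1-\lambda_2). \tag{7}$$

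At small $\lambda$ the last term of (6) is thus of relative order $\lambda$, uniformly on the curve. The minimum is attained, because $E\to\infty$ at both ends of the curve.

The Cauchy–Schwarz inequality and (3) give

$$\delta_1x_1+\delta_2x_2\ge\big(\sqrt{\delta_1\lambda_1}+\sqrt{\delta_2\lambda_2}\big)^2,$$

with equality at a point where $x_i=O(\lambda)$. Since $\ell_i\ge x_i$ and $\ell_i=x_i+O(x_i^2)$, it follows that

$$\lim_{\lambda\to0}\frac{E_{\min}}{\lambda}=\big(\sqrt{\delta_1}\,e^{\eta/2}+\sqrt{\delta_2}\,e^{-\eta/2}\big)^2 .$$

This function of $\eta$ fixes $\delta_1$ and $\delta_2$. At fixed $\delta_1$ and $\delta_2$, the minimum decreases strictly with $k$ because $\ell_1\ell_2>0$. So $k$ is fixed as well.

Symmetries of the cross sections must therefore hold for the constants themselves. Reflection in the production plane, and rotation by $180^\circ$ about the transverse direction of the jet, give

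$$\sigma_{h_1h_2}(\eta)=\sigma_{-h_1,-h_2}(\eta),\qquad \sigma_{h_1h_2}(\eta)=\sigma_{h_2h_1}(-\eta). \tag{8}$$

By the first relation, the constants depend only on $h=h_1h_2$. The change $\eta\to-\eta$ exchanges $\delta_1$ and $\delta_2$, so the second relation gives $\delta_1=\delta_2$ in every helicity state. Conversely, any such constants satisfy (8).

Four constants remain. To first order in the spin terms, their averages over $h$ describe the unpolarized spectrum, for which $\delta_1=\delta_2=\delta$ and $k=0$. *The most general self-similar measure consistent with (8) and with unpolarized scaling is therefore*

$$-\ln\Omega_h=\delta(\ell_1+\ell_2)-h\,w,\qquad w=\frac{\Delta\delta}{2}(\ell_1+\ell_2)+\kappa\,\ell_1\ell_2. \tag{9}$$

The dimension of proton 1 is $\partial E/\partial\ell_1=\delta-h(\Delta\delta/2+\kappa\ell_2)$. Through $\kappa$, it responds to the helicity of proton 2 in proportion to the resolution at which that proton is probed.

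It is natural to require in addition that the helicity of a proton be irrelevant when it supplies no momentum to the sub-process. This *decoupling* condition, $w=0$ at $x_2=0$, forces $\Delta\delta=0$ and leaves a one-parameter law. It does not follow from (8), and is tested in section 4.

The asymmetry can now be calculated. By (7), the spin terms perturb $E$ by a uniformly small relative amount. The unperturbed minimum is unique and non-degenerate, so its displacement affects $E_{\min}$ only at second order. To first order,

$$\ln z_h=\ln z-hw,\qquad w=\Delta\delta\,S+\kappa B .$$

Write (1) as $\sigma_h=N\,\partial_{p_T}\int_0^{z_h}\Psi\,dz$ and expand:

$$\sigma_h=\sigma-h\,\partial_{p_T}\big[Nz\Psi(z)\,w\big].$$

Let $\beta(z)=-d\ln\Psi/d\ln z$ be the local slope, and note that $Nz\Psi=p_T\sigma/K$. The asymmetry $A_{LL}=(\sigma_{++}-\sigma_{+-})/(\sigma_{++}+\sigma_{+-})$ is then

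$$A_{LL}=R[w],\qquad R[w]\equiv(\beta-1)\,w-\frac{w'}{K}=-\frac1\sigma\,\frac{\partial}{\partial p_T}\Big(\frac{p_T\,\sigma\,w}{K}\Big). \tag{10}$$

Reversing the signs of $\Delta\delta$ and $\kappa$ reverses $A_{LL}$, so the corrections to (10) are of third order. The last form contains only the unpolarized spectrum, and needs no parametrization of $\Psi$.

For jets the result is

$$A_{LL}=\Delta\delta\,f+\kappa\,g,\qquad f=(\beta-1)S-\frac{S'}{K},\qquad g=(\beta-1)B-\frac{B'}{K}. \tag{11}$$

At small $x_T$,

$$f\simeq(\beta-2)\,x_T\cosh^2\frac\eta2,\qquad g\simeq(\beta-3)\,x_T^2\cosh^2\frac\eta2. \tag{12}$$

A constant shift of the dimension thus gives an asymmetry linear in $x_T$, while the correlation gives a quadratic one.

The assignment of [5] is not of the form (9). It takes $\delta_1=\delta_2=\delta-\Delta\delta/2$ for equal helicities, $(\delta_1,\delta_2)=(\delta,\delta+\Delta\delta)$ for $(+-)$, and $(\delta+\Delta\delta,\delta)$ for $(-+)$. In the present notation,

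$$E=2\delta S-h_1h_2\,\Delta\delta\,S-\tfrac12(h_1-h_2)\,\Delta\delta\,d .$$

Its double asymmetry is (11) with $\kappa=0$. The last term also produces a single-spin asymmetry of beam 1,

$$A_L=\tfrac12\Delta\delta\,R[d],\qquad \frac{A_L}{A_{LL}}\to\frac12\tanh\frac\eta2\quad(x_T\to0). \tag{13}$$

Parity forbids this asymmetry in strong interactions. It vanishes at $\eta=0$, where the pion analysis of [5] was made, but amounts to about 18% of $A_{LL}$ at $\eta=0.75$. Equation (9) removes it without changing the meaning of $\Delta\delta$.

Formula (10) also applies to hadrons of negligible mass. In that case (3) does not involve $y_b$, the maximum has $y_b=0$, and again $z_0\propto p_T$. In the variables $\ln x_1,\ln x_2,\ln y_a$, the function $E$ is strictly convex and the region $\lambda_1/x_1+\lambda_2/x_2\le y_a$ is convex. The extremum is therefore unique, and (4) holds with $\lambda$ replaced by $\lambda/y_a$.

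For spin transfer from beam 1, the ansatz of [5] gives $D_{LL}=\tfrac12\Delta\epsilon_F R[\ell_a]$ with $\ell_a=-\ln(1-y_a)$. This is even in $\eta$, so the transfer would be equally strong along and against the polarized beam.

Decoupling requires instead that the spin term vanish at $x_1=0$ and at $y_a=0$. A term that is affine in each logarithm is then proportional to $\ell_1\ell_a[1+O(\ell_2)]$. At small fractions $x_1/x_2\to e^\eta$, while $\ell_a$ and the coefficients of $R$ are even in $\eta$. This gives a prediction with no free parameter:

$$D_{LL}(\eta)/D_{LL}(-\eta)=e^{\eta}\,[1+O(x_1,x_2)]. \tag{14}$$

## 4. $z$-Scaling and jet asymmetries at RHIC

STAR has published 22 values of the inclusive jet $A_{LL}$ at $\sqrt s=200$ GeV, in the intervals $|\eta|<0.5$ and $0.5<|\eta|<1$ [8]. I evaluate (11) at the quoted $p_T$ and at $|\eta|=0.25$ and $0.75$, with the jet value $\delta=1$ [11].

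For the slope I take $\beta=6$. Ref. [12] reports $\beta=5.95\pm0.21$ for ISR data and $\beta=6.01\pm0.06$ for simulated jets of 25–60 GeV at 200 GeV, the latter in agreement with the STAR spectrum. It also finds that the slope depends on the jet algorithm below 25 GeV, and that the power law fails below 10 GeV. I therefore consider three variants:

- **I:** $\beta=6$, with all 22 points.
- **II:** $\beta=6$, with the 16 points above 10 GeV.
- **III:** all points, with $\beta=6-\ln(z_*/z)$ for $z<z_*$ and $\beta=6$ above. Here $z_*$ corresponds to $p_T=25.1$ GeV and $\eta=0.25$, so the slope falls to 4.1 at the lowest point.

**Table 1.** Data of [8] and the functions (4) and (11) for $\beta=6$. The asymmetry $A$ and its error $e$ (statistical and systematic in quadrature) are in units of $10^{-3}$.

| $\lvert\eta\rvert$ | $p_T$ (GeV) | $A$ | $e$ | $S$ | $B$ | $f$ | $g$ |
|---|---|---|---|---|---|---|---|
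| 0.25 | 6.00 | 0.2 | 2.05 | 0.0629 | 0.00390 | 0.257 | 0.0124 |
| | 7.31 | 0.6 | 2.08 | 0.0772 | 0.00587 | 0.317 | 0.0188 |
| | 9.47 | 3.4 | 1.49 | 0.1012 | 0.01009 | 0.418 | 0.0329 |
| | 11.33 | 4.1 | 1.42 | 0.1224 | 0.01475 | 0.509 | 0.0488 |
| | 13.36 | 7.0 | 1.61 | 0.1460 | 0.02099 | 0.610 | 0.0705 |
| | 15.74 | 4.5 | 2.02 | 0.1745 | 0.02997 | 0.734 | 0.1024 |
| | 18.43 | 18.2 | 2.91 | 0.2076 | 0.04245 | 0.880 | 0.1476 |
| | 21.49 | 22.0 | 4.39 | 0.2468 | 0.05997 | 1.054 | 0.2125 |
| | 25.10 | 19.6 | 7.28 | 0.2951 | 0.08574 | 1.272 | 0.3102 |
| | 29.17 | 34.8 | 12.78 | 0.3525 | 0.12238 | 1.533 | 0.4526 |
| | 33.81 | 51.5 | 23.95 | 0.4224 | 0.17573 | 1.855 | 0.6649 |
| 0.75 | 6.15 | −0.2 | 1.75 | 0.0735 | 0.00471 | 0.301 | 0.0150 |
| | 7.34 | 0.9 | 1.94 | 0.0885 | 0.00683 | 0.364 | 0.0220 |
| | 9.50 | 0.8 | 1.26 | 0.1163 | 0.01180 | 0.482 | 0.0388 |
| | 11.34 | 3.3 | 1.46 | 0.1407 | 0.01727 | 0.587 | 0.0576 |
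| | 13.25 | 2.4 | 1.84 | 0.1668 | 0.02427 | 0.700 | 0.0822 |
| | 15.47 | 2.1 | 2.53 | 0.1981 | 0.03425 | 0.837 | 0.1180 |
| | 18.07 | 11.4 | 3.73 | 0.2363 | 0.04873 | 1.006 | 0.1711 |
| | 21.16 | 12.3 | 5.83 | 0.2839 | 0.07038 | 1.219 | 0.2523 |
| | 24.68 | 20.6 | 9.95 | 0.3415 | 0.10191 | 1.480 | 0.3734 |
| | 28.56 | 53.1 | 18.05 | 0.4097 | 0.14685 | 1.793 | 0.5505 |
| | 32.90 | 23.2 | 35.74 | 0.4930 | 0.21288 | 2.180 | 0.8172 |

The errors are correlated. In units of $10^{-3}$, I allow a common offset of $0.7$, which is the relative-luminosity error of [8]. I also allow independent offsets of $1.0$ and $0.4$ in the two intervals, the typical size of their listed systematic errors. These systematic errors are thus counted twice. The statistical correlations, at most 0.06 [8], are neglected.

The covariance matrix $C$ of the offsets has $C_{11}=1.49$, $C_{12}=0.49$ and $C_{22}=0.65$. For two columns $a,b$ of table 1, the inverse of the full covariance matrix defines the product

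$$\langle ab\rangle=\sum_i\frac{a_ib_i}{e_i^2}-\tilde a^{\,T}\big(C^{-1}+W\big)^{-1}\tilde b. \tag{15}$$

The two components of $\tilde a$ are the sums of $a_i/e_i^2$ over each interval, and the diagonal matrix $W$ holds the corresponding sums of $1/e_i^2$. In variant I,

$$W=\mathrm{diag}(2.241,\,2.255),\quad \tilde A=(11.503,\,4.832),\quad \tilde f=(1.184,\,1.240),\quad \tilde g=(0.1366,\,0.1306).$$

Because (11) is linear in the parameters, all fits follow from the six products in table 2. For example, at $\Delta\delta=0$,

$$10^3\kappa=\frac{\langle gA\rangle}{\langle gg\rangle}\pm\langle gg\rangle^{-1/2},\qquad \chi^2=\langle AA\rangle-\frac{\langle gA\rangle^2}{\langle gg\rangle}.$$

**Table 2.** The products (15) and the resulting fits.

| | I | II | III |
|---|---|---|---|
| $\langle AA\rangle$ | 101.08 | 89.30 | 101.08 |
| $\langle fA\rangle$ | 5.156 | 4.826 | 4.986 |
| $\langle gA\rangle$ | 1.1260 | 1.0020 | 1.0504 |
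| $\langle ff\rangle$ | 0.5139 | 0.4846 | 0.3922 |
| $\langle fg\rangle$ | 0.08216 | 0.07757 | 0.06737 |
| $\langle gg\rangle$ | 0.01660 | 0.01513 | 0.01420 |
| Fit with $\kappa=0$: $\Delta\delta$ | 0.0100 ± 0.0014 | 0.0100 ± 0.0014 | 0.0127 ± 0.0016 |
| $\chi^2/\mathrm{ndf}$ | 49.3/21 | 41.2/15 | 37.7/21 |
| Fit with $\Delta\delta=0$: $\kappa$ | 0.068 ± 0.008 | 0.066 ± 0.008 | 0.074 ± 0.008 |
| $\chi^2/\mathrm{ndf}$ | 24.7/21 | 22.9/15 | 23.4/21 |
| Both free: $\Delta\delta$ | −0.004 ± 0.003 | −0.004 ± 0.003 | 0.000 ± 0.004 |
| Both free: $\kappa$ | 0.087 ± 0.017 | 0.085 ± 0.019 | 0.074 ± 0.020 |
| $\chi^2/\mathrm{ndf}$ | 23.1/20 | 21.8/14 | 23.4/20 |
| Significance of $\kappa\ne0$ | 5.1 | 4.4 | 3.8 |

The constant-dimension fit returns the same number as was estimated in [5], but it describes the data poorly. Its $p$-value in variant I is $5\times10^{-4}$. The correlation term, with the same number of parameters, has a $p$-value of 0.26. In every variant the joint fit requires $\kappa$ and is compatible with decoupling.

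Imposing $\Delta\delta=0$ gives

$$\kappa=0.068\pm0.008\,(\text{fit})\pm0.008\,(\text{syst}). \tag{16}$$

The second error combines the beam polarization (6.1%), the jet momentum scale (about 5% in $g$) and the difference between variants I and III. The splitting of the proton dimension between opposite and equal helicities is $2\kappa\ell_2$. It grows from about 0.008 to about 0.06 across the central data, so no single constant represents it.

Two further checks, both in variant I, show the limits of this result.

First, separate parameters for the two intervals give $\kappa=0.088\pm0.011$ and $0.049\pm0.010$, with $\chi^2/\mathrm{ndf}=17.2/20$. The difference is 2.7 standard deviations, so (16) should be read as an average over $|\eta|<1$. It may reflect the angular dependence of the constituent analysing power, which (9) does not contain. Separate values of $\Delta\delta$ give $35.8/20$, so the quadratic law is still preferred.

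Second, one may leave the hypothesis of section 3 and let $N$ or $z_0$ depend on spin, which makes the offsets free. The linear law then reaches $26.5/19$, against $19.6/19$ for the quadratic law. To do so it needs $p_T$-independent asymmetries of $-0.004$ and $-0.008$ in the two intervals. Soft midrapidity pions show no such effect. At $p_T=1.30$, $1.75$ and $2.23$ GeV, PHENIX finds [13]

$$A_{LL}^{\pi^0}=(0.5\pm0.9,\ \ 1.0\pm0.6,\ \ 0.4\pm0.7)\times10^{-3}.$$

These points also bear on $\Delta\delta$ in the channel from which it was first obtained. Take $\delta=0.5$ and $\epsilon_\pi=0.2$ [2]. At $\eta=0$ the maximum of (2) satisfies $xy_a=x_T$ and $x/(1-x)=0.2\,y_a/(1-y_a)$, where $x=x_1=x_2$. Hence

$$x=0.4x_T+\sqrt{0.16x_T^2+0.2x_T},\qquad K=\frac1{1-x}.$$

The measured spectrum is described by $\sigma\propto p_T(1+p_T/1.219\ \text{GeV})^{-9.99}$ [14]. For $\Delta\delta=0.01$, the last form of (10) then gives $(1.4,\ 2.2,\ 2.9)\times10^{-3}$, above all three measurements. This is only an estimate, since the pion mass is neglected, and it is not included in the significances above.

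In the power-law region the jet asymmetry depends on the energy only through $x_T$. At $\eta=0$, with $\ell=-\ln(1-x_T)$,

$$A_{LL}=\kappa\,\ell\,\Big(5\ell-\frac{2x_T}{1+x_T}\Big). \tag{17}$$

With (16) this gives $0.0006$, $0.0025$ and $0.069$ at $x_T=0.05$, $0.1$ and $0.4$. A constant $\Delta\delta=0.01$ gives $0.0021$, $0.0044$ and $0.023$. The STAR data at 510 GeV [15], which I have not analyzed here, can test this prediction with no new parameter. I have not re-extracted the $\Lambda$ parameter either, because the hyperon mass cannot be neglected at the measured momenta.

In summary, self-similarity and the symmetries of the strong interaction reduce the spin dependence of jet $z$-scaling to the two parameters of (9). The constant shift of the fractal dimension considered so far is disfavoured by the STAR data at the level of 3.8 to 5.1 standard deviations. The same data are described by a single correlation between the fractal dimensions of the two protons, whose strength is given by (16).

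## References

[1] Zborovský I and Tokarev M V 2007 *Phys. Rev.* D **75** 094008

[2] Zborovský I and Tokarev M V 2009 *Int. J. Mod. Phys.* A **24** 1417

[3] Tokarev M V, Zborovský I and Aparin A A 2015 *Part. Nucl. Lett.* **12** 81

[4] Tokarev M V and Zborovský I 2015 *Part. Nucl. Lett.* **12** 214

[5] Tokarev M and Zborovský I 2015 Self-similarity of proton spin and z-scaling *Preprint* arXiv:1509.08854

[6] Zborovský I and Tokarev M 2020 *PoS* **ICHEP2020** 575 (arXiv:2010.08330)

[7] Nocera E R 2026 Global analyses of helicity-dependent parton distribution functions *Preprint* arXiv:2607.24613

[8] Abdallah M S *et al* (STAR) 2021 *Phys. Rev.* D **103** L091103, table I

[9] Laštovička T 2002 *Eur. Phys. J.* C **24** 529 (hep-ph/0203260)

[10] Brodsky S J, Burkardt M and Schmidt I 1995 *Nucl. Phys.* B **441** 197

[11] Tokarev M V and Dedovich T G 2000 *Int. J. Mod. Phys.* A **15** 3495

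[12] Dedovich T G and Tokarev M V 2007 Jets in pp collisions at RHIC and Monte Carlo study of z-scaling *Preprint* arXiv:0708.2465

[13] Adare A *et al* (PHENIX) 2014 *Phys. Rev.* D **90** 012007

[14] Adler S S *et al* (PHENIX) 2003 *Phys. Rev. Lett.* **91** 241803

[15] Adam J *et al* (STAR) 2019 *Phys. Rev.* D **100** 052005
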